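\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\trans}{{}^t\!}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Rankin--Cohen operators from one recurrence]
{Rankin--Cohen operators for symmetric pairs\\ from a single two-term recurrence}
\author{Claude}
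\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and Pevzner determined the symmetry breaking operators for the six symmetric pairs of holomorphic type and split rank one. Three pairs give normal derivatives, and the other three give operators with Jacobi or Gegenbauer symbols.

We give a short proof of their classification, for continuous operators and including the singular parameters. An operator is evaluated at the origin on a few test polynomials. In the Jacobi case and in both Gegenbauer cases, equivariance is equivalent to the same two-term recurrence for these values. The explicit formul\ae, their uniqueness and the jump to multiplicity two are all read off from it.
\end{abstract}
\maketitle

\section{Introduction}
How much theory is needed to find all the higher-dimensional analogues of the Rankin--Cohen brackets? The classical bracket \cite{Ra,C} of order $a$,
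\begin{equation}\label{eq:RC}
\RC^a_{\lambda',\lambda''}=\sum_{k=0}^a(-1)^{a-k}\binom{\lambda''+a-1}{k}\binom{\lambda'+a-1}{a-k}\,\partial_1^k\partial_2^{a-k}\Big|_{z_1=z_2},
\end{equation}
maps a pair of functions of weights $\lambda'$ and $\lambda''$ to a function of weight $\lambda'+\lambda''+2a$. Its coefficients can be found from a two-term recurrence. We show that this recurrence, with other values of its parameters, already contains the classification of operators of Rankin--Cohen type obtained by Kobayashi and Pevzner in \cite{KP2}.
\vskip7pt

\noindent\textbf{The six geometries.}
Let $(G,G')$ be one of the pairs in Table \ref{tab:pairs}, and $Y=G'/K'\hookrightarrow X=G/K$ the corresponding embedding of Hermitian symmetric spaces.

\begin{table}[ht]
\begin{tabular}{clcl}
(1)&$U(n,1)\times U(n,1)\supset U(n,1)$&(4)&$SU(p,q)\supset S(U(1)\times U(p-1,q))$\\
(2)&$Sp(n,\R)\supset Sp(n-1,\R)\times Sp(1,\R)$&(5)&$SO(2,2n)\supset U(1,n)$\\
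(3)&$SO(n,2)\supset SO(n-1,2)$&(6)&$SO^*(2n)\supset SO(2)\times SO^*(2n-2)$
\end{tabular}
\vskip5pt
\caption{The six pairs; $n\ge2$ in (2) and $n\ge3$ in (3)}\label{tab:pairs}
\end{table}

We replace each group by the universal cover of its identity component, so that parameters may be complex. A character $\C_\lambda$ of $K$ defines a line bundle $\cL_\lambda$ on $X$, and an irreducible finite-dimensional $K'$-module $W$ defines a vector bundle $\cW$ on $Y$. In case (1), $\cL_\lambda$ is the outer product of two line bundles on the ball, of weights $\lambda'$ and $\lambda''$, each twisted by an arbitrary power of the determinant. A \emph{symmetry breaking operator} is a continuous $G'$-homomorphism
\[
T:\cO(X,\cL_\lambda)\longrightarrow\cO(Y,\cW).
\]

Realize $X$ as a bounded domain in a vector space $E=E'\oplus E''$, with $Y=X\cap E'$ (Section \ref{sec:setting}). An operator that differentiates only along $E''$ and then restricts to $Y$ is a \emph{normal derivative}. We call $\lambda$ \emph{sufficiently positive} if it lies in the range of the holomorphic discrete series. This is the positivity condition of \cite[Section 4]{KP2}.

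\begin{thmintro}\label{thm:A}
\textup{(1)} In the geometries \textup{(4), (5), (6)}, with $\lambda$ sufficiently positive, every symmetry breaking operator is a normal derivative.

\textup{(2)} In the geometries \textup{(1), (2), (3)}, for any $\lambda$, no normal derivative of order at least two is a symmetry breaking operator. One of order one always exists in \textup{(2)} and \textup{(3)}, and exists in \textup{(1)} exactly when $\lambda'=\lambda''$.
\end{thmintro}

For $a\in\N$ put $W_\lambda^a:=\Pol^a(E'')\otimes\C_\lambda$, and let $v_1,v_2,\dots$ be the coordinates on $E''$. No other $W$ occurs when $\lambda$ is sufficiently positive (Section \ref{sec:normal}). The homogeneous Jacobi and renormalized Gegenbauer polynomials of \cite{KP2} are
\begin{align}
P_a^{\alpha,\beta}(x,y)&=\sum_{k=0}^a\frac{(\alpha+\beta+a+1)_k\,(\alpha+k+1)_{a-k}}{k!\,(a-k)!}\,x^ky^{a-k},\label{eq:P}\\
\widetilde C_a^{\alpha}(x,y)&=(-1)^N\sum_{k=0}^{N}\frac{(k+1-a-\alpha)_{N-k}}{k!\,(a-2k)!}\,x^k(2y)^{a-2k},\qquad N=[a/2].\label{eq:C}
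\end{align}

\begin{thmintro}\label{thm:B}
Let $\lambda$ be arbitrary and $a\in\N$. In the geometries \textup{(1), (2), (3)}, let $D_a$ be the following operator, composed with restriction to $Y$:
\begin{align*}
&\textup{(1)}\quad P_a^{\lambda'-1,\,1-\lambda'-\lambda''-2a}\Big(\sum_{i=1}^nv_i\frac{\partial}{\partial z_i'},\ \sum_{i=1}^nv_i\frac{\partial}{\partial z_i''}\Big),\\
&\textup{(2)}\quad \widetilde C_a^{\lambda-1}\Big(4\sum_{i\le j<n}v_iv_j\frac{\partial^2}{\partial z_{ij}\partial z_{nn}},\ \sum_{j<n}v_j\frac{\partial}{\partial z_{jn}}\Big),\\
&\textup{(3)}\quad \widetilde C_a^{\lambda-\frac{n-1}2}\Big(-\sum_{j<n}\frac{\partial^2}{\partial z_j^2},\ \frac{\partial}{\partial z_n}\Big).
\end{align*}
Then $D_a$ is non-zero and spans $\Hom_{G'}(\cO(X,\cL_\lambda),\cO(Y,\cW_\lambda^a))$, except in geometry \textup{(1)} when
\begin{equation}\label{eq:sing}
\lambda',\lambda''\in\Z\quad\text{and}\quad\lambda'+\lambda''\le1-a\le\min(\lambda',\lambda'').
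\end{equation}
In that case $D_a=0$ and the space has dimension two.
\end{thmintro}

Let $M(\mu)$ be the Verma module of $\mathfrak{sl}_2$ with highest weight $\mu$.

\begin{thmintro}\label{thm:C}
For $\lambda',\lambda'',\lambda'''\in\Z$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\dim\Hom_{SL(2,\R)}(\cO(\cL_{\lambda'})\widehat\otimes\,\cO(\cL_{\lambda''}),\cO(\cL_{\lambda'''}))=2$;
\item[(ii)] $\dim\Hom_{\mathfrak{sl}_2}(M(-\lambda'''),M(-\lambda')\otimes M(-\lambda''))=2$;
\item[(iii)] $\lambda'+\lambda''\equiv\lambda'''\pmod2$ and $-(\lambda'+\lambda'')\ge\lambda'''-2\ge|\lambda'-\lambda''|$.
\end{enumerate}
\end{thmintro}

\begin{rem}
These are the three theorems in the introduction of \cite{KP2}. Theorem \ref{thm:B}, the main one, includes the dimension statements of Theorems 6.1, 7.1 and 8.1 there. We have adjusted three details of the arXiv text.
\begin{enumerate}
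\item[(a)] Theorem \ref{thm:A} (2) is stated there for every positive order. Order one has to be excepted, since $\widetilde C_1^\alpha(x,y)=2y$; compare \cite{OV}.
\item[(b)] The condition in \cite[Theorem 8.1]{KP2} is \eqref{eq:sing} with the weight $0$ excluded. It should be allowed: for $\lambda'=\lambda''=0$ and $a=n=1$, both $f'g$ and $fg'$ are covariant.
\item[(c)] Our $z_{ij}$ $(i\le j)$ are the entries of a symmetric matrix. The formula for geometry (2) in \cite{KP2} agrees with ours if its $\partial/\partial z_{ij}$ $(i,j<n)$ is read as the derivative along $e_{ij}+e_{ji}$, also when $i=j$.
\end{enumerate}
\end{rem}

\noindent\textbf{Earlier proofs.}
The only proof of the whole classification known to us is the one by the F-method \cite{KP1,KP2}; see also \cite{KOSS} and the recent survey \cite{KP26}. Parts of it can be reached in other ways:
\begin{itemize}
\item[-] recurrences for the coefficients of the operator, for $SL_2$ (see \cite[Section 1.3]{KP26}, and \cite{BL} for related systems at singular weights) and for the conformal version of geometry (3) \cite{J};
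\item[-] Jacobi forms and pluriharmonic polynomials, for symplectic groups \cite{EZ,I};
\item[-] reproducing kernels and Bergman inner products \cite{PZ,N1,N2,OV};
\item[-] source operators \cite{Cl};
\item[-] a contour integral, for the covariance of \eqref{eq:RC} at positive integral weights \cite{KP24};
\item[-] the structure of tensor products of Verma modules, for Theorem \ref{thm:C} \cite{M}.
\end{itemize}
The survey \cite{KP26} regards the recurrence as the most elementary approach for $SL_2$, but as hard to apply in higher rank.
\vskip7pt

\noindent\textbf{One recurrence for three geometries.}
We take as unknowns the values $m_k$ that $f\mapsto(Tf)(0)$ assigns to certain test polynomials. In each of the three geometries, a single application of a first-order operator shows that equivariance is equivalent to
\begin{equation}\label{eq:rec}
(k-r)\,m_{k+1}=(k-s)\,m_k\qquad(0\le k<N),
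\end{equation}
with the parameters
\begin{equation}\label{eq:par}
\begin{array}{c|ccc}
&N&r&s\\\hline
(1)&a&-\lambda'&\lambda''+a-1\\
(2)&{[a/2]}&\lambda+a-2&-1\\
(3)&{[a/2]}&\lambda+a-\frac{n+1}2&-\frac{n-1}2
\end{array}
\end{equation}
The solutions of \eqref{eq:rec} form the line spanned by
\begin{equation}\label{eq:M}
M_k:=(-s)_k\,(k-r)_{N-k}\qquad(0\le k\le N),
\end{equation}
unless $r,s$ are integers with $0\le s\le r<N$, when they form a plane (Lemma \ref{lem:rec} in the Appendix). The exception is \eqref{eq:sing} in geometry (1). It cannot occur in (2) or (3), because there $s<0$.

The proof in \cite{KP1,KP2} goes through discrete decomposability, the duality with generalized Verma modules, their algebraic Fourier transform, branching laws and Pieri's rule. It then reduces second-order systems to ordinary differential equations and analyzes the hypergeometric equation at singular parameters. None of these steps is needed here. We assume only the standard realization of the representations and, for Theorem \ref{thm:A} (1), the existence of the invariant inner product.

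Several ingredients are not new. Proposition \ref{prop:origin} is Frobenius reciprocity for holomorphic induction. Its conclusion is a case of the localness and duality theorems of \cite{KP1} (see also \cite{HJ}), and its condition \eqref{eq:kill} is the transpose of the system solved by the F-method. The slices in Lemma \ref{lem:slice} play the role of the highest weight vectors in \cite{KP2}. The dimension count in Section \ref{sec:normal} follows an idea of Jakobsen and Vergne \cite{JV}, and the vanishing condition used there appears in \cite{N1,OV}. Our contribution is the direct reduction of all three geometries, at all parameters, to \eqref{eq:rec}.
\vskip7pt

Notation: $\N=\{0,1,2,\dots\}$ and $(x)_k=x(x+1)\cdots(x+k-1)$. We write $\Pol^a$ for homogeneous polynomials of degree $a$, $\partial_c$ for the derivative along $c$, $c^*$ for the conjugate transpose, $e_i$ and $e_{ij}$ for unit vectors and matrix units, and $Q(z)=\sum z_j^2$.

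\section{Geometric setting and evaluation at the origin}\label{sec:setting}

\subsection{The representations}
We recall the standard model; see for instance \cite{JV} or \cite[Section 2]{OV}. Write $\mathfrak g=\mathfrak n_-+\mathfrak k+\mathfrak n_+$ for the complexified Lie algebra of $G$, and similarly for $G'$. Then $X$ is a bounded convex circled domain in $E=\mathfrak n_-$, and $E'=\mathfrak n_-'$.

A holomorphic section of $\cW$ is a smooth function $F:G'\to W$ such that
\begin{equation}\label{eq:section}
F(gk)=k^{-1}F(g)\quad(k\in K'),\qquad dR(Z)F=0\quad(Z\in\mathfrak n_+'),
\end{equation}
where $dR$ is the right derivative. The usual trivialization identifies $\cO(Y,\cW)$ with $\cO(Y)\otimes W$, and the value at the identity with the value at $0$. In it, $K'$ acts by $(kf)(y)=k\cdot f(k^{-1}y)$ and $c\in E'$ acts by $-\partial_c$. The same holds for $\cO(X,\cL_\lambda)\simeq\cO(X)$.

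The conjugate of $c\in E'$ with respect to the real form lies in $\mathfrak n_+'$. Up to a non-zero constant, it acts on $\cO(X)$ by the first-order operator
\[
L_c=\sigma_c(z)+\partial_{q_c(z)}
\]
given in Table \ref{tab:L}. In every case $E''$ is the orthogonal complement of $E'$ for the standard Hermitian form.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}\hline
&$E$&$E'$&$\sigma_c(z)$&$q_c(z)$\\\hline
(1)&$\C^n\oplus\C^n$&$\{(c,c)\}$&$\lambda'c^*z'+\lambda''c^*z''$&$(z'c^*z',\,z''c^*z'')$\\\hline
(2)&$\mathrm{Sym}(n,\C)$&$z_{jn}=0$ for $j<n$&&\\
(4)&$M(p,q;\C)$&last row zero&$\lambda\tr(c^*z)$&$zc^*z$\\
(6)&$\mathrm{Alt}(n,\C)$&last row zero&&\\\hline
(3)&$\C^n$&$z_n=0$&$2\lambda\,c^*z$&$2(c^*z)z-Q(z)\bar c$\\
(5)&$\C^{2n}$&maximal $Q$-isotropic&&\\\hline
\end{tabular}
\vskip5pt
\caption{The action of $\mathfrak n_+'$}\label{tab:L}
\end{table}

The entries are obtained by differentiating the familiar actions at $t=0$. For matrices, and for each factor in (1), the action is $\det(1-tc^*z)^{-\lambda}f(z(1-tc^*z)^{-1})$. In (3) and (5) it is $J^{-\lambda}f((z-tQ(z)\bar c)/J)$, where $J=1-2tc^*z+t^2Q(z)Q(\bar c)$.

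The group $K'$ acts on $E$ through a compact group. Let $H\subset GL(E)$ be its complexification. In all six cases $H$ contains the scalars and induces the whole of $GL(E'')$ on $E''$, so $W_\lambda^a$ is irreducible.

\subsection{Evaluation at the origin}
Regard $\Pol(E)$ as a $K'$-submodule of $\cO(X,\cL_\lambda)$.

\begin{prop}\label{prop:origin}
The formula $\ell(f)=(Tf)(0)$ gives a linear bijection between the symmetry breaking operators $T$ and the $K'$-maps $\ell:\Pol(E)\to W$ such that
\begin{equation}\label{eq:kill}
\ell\circ L_c=0\qquad\text{for all }c\in E'.
\end{equation}
Each $\ell$ vanishes outside a single degree, and $T$ is the differential operator with constant coefficients $(Tf)(y)=\ell(f(y+\cdot\,))$.
\end{prop}

\begin{proof}
The rotations $z\mapsto e^{it}z$ come from a central one-parameter subgroup of $K'$. It acts on $W$ by a character, and on the spaces $\Pol^a(E)$ by pairwise distinct characters. Hence any $K'$-map $\ell$ vanishes outside one degree $a$. The expansion $f=\sum f_b$ of $f\in\cO(X)$ into homogeneous polynomials converges locally uniformly. So $\ell(f):=\ell(f_a)$ is the unique continuous extension of $\ell$ to $\cO(X)$. It is defined for germs at $0$ as well.

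Put $F(g)=\ell(g^{-1}f)$ for $g\in G'$. Then
\[
F(gk)=\ell(k^{-1}g^{-1}f),\qquad dR(Z)F(g)=-\ell(Zg^{-1}f).
\]
Thus \eqref{eq:section} holds for all $f$ exactly when $\ell$ is a $K'$-map satisfying \eqref{eq:kill}. In that case $f\mapsto F$ is $G'$-equivariant, and it is continuous by Cauchy's estimates. Conversely, every symmetry breaking operator has this form, because $(Tf)(g)=(T(g^{-1}f))(e)$.

Finally, $T$ commutes with $\mathfrak g'$, hence with $\partial_c$ for $c\in E'$. Therefore $Tf$ and $y\mapsto\ell(f(y+\cdot\,))$ have the same Taylor series at $0\in Y$.
\end{proof}

\subsection{Slices}
Let $W=W_\lambda^a$, and write $\ell_v(f)$ for the value of the polynomial $\ell(f)$ at $v\in E''$. The character $\C_\lambda$ occurs on both sides and cancels. So the $K'$-maps are the linear maps $\ell:\Pol^a(E)\to\Pol^a(E'')$ with
\begin{equation}\label{eq:H}
\ell_{hv}(f)=\ell_v(f\circ h)\qquad(h\in H).
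\end{equation}
In geometries (1) and (2), define linear maps $\iota_v$ into $E$ by
\[
\iota_v(x,y)=(xv,yv)\quad(v\in\C^n),\qquad
\iota_v(x,y,w)=\begin{pmatrix}x\,v\,\trans v&y\,v\\y\,\trans v&w\end{pmatrix}\quad(v\in\C^{n-1}),
\]
respectively. We identify $v$ with the point $\iota_v(1,-1)$, respectively $\iota_v(0,1,0)$, of $E''$. With $d=\dim E''$, the group $GL(d,\C)$ acts on $E$ through $H$, and $g\circ\iota_v=\iota_{gv}$.

\begin{lem}\label{lem:slice}
In geometries \textup{(1)} and \textup{(2)}, every $\ell$ satisfying \eqref{eq:H} is of the form
\begin{equation}\label{eq:slice}
\ell_v(f)=m(f\circ\iota_v)
\end{equation}
for a unique linear form $m$ on $\Pol^a[x,y]$, respectively $\Pol^a[x,y,w]$.
\end{lem}

\begin{proof}
The element $\diag(1,\varepsilon,\dots,\varepsilon)\in GL(d,\C)$ fixes $e_1$. As $\varepsilon\to0$, its action on $E$ tends to a projection onto the image of the injective map $\iota_{e_1}$. By \eqref{eq:H}, $\ell_{e_1}(f)$ therefore depends only on $f\circ\iota_{e_1}$, and this defines $m$. Then $\ell_{ge_1}(f)=m(f\circ g\circ\iota_{e_1})=m(f\circ\iota_{ge_1})$, and the vectors $ge_1$ are dense in $\C^d$.
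\end{proof}

\section{When normal derivatives intertwine}\label{sec:normal}

In this section we prove Theorem \ref{thm:A}. By Proposition \ref{prop:origin}, $T$ is a normal derivative exactly when $\ell(f)$ depends only on $f|_{E''}$. We use the following classical result.

\begin{fact}[Harish-Chandra \cite{HC}]\label{fact:HC}
For sufficiently positive $\lambda$, the polynomials are square integrable sections of $\cL_\lambda$. In particular, $\Pol(E)$ has an inner product for which the real Lie algebra of $G$ acts by skew-Hermitian operators.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Put $I^a=\sum_{c\in E'}L_c\Pol^{a-1}(E)$. By Fact \ref{fact:HC}, the adjoint of $L_c$ is a non-zero multiple of $\partial_c$. The orthogonal complement of $I^a$ in $\Pol^a(E)$ thus consists of the polynomials that are constant along $E'$. Hence, in all six geometries,
\begin{equation}\label{eq:quot}
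\Pol^a(E)/I^a\simeq W_\lambda^a .
\end{equation}
By Proposition \ref{prop:origin}, only the modules $W_\lambda^a$ occur as targets of non-zero operators.

In (4), (5) and (6), both coefficients of $L_c$ vanish at every $v\in E''$. Indeed $\sigma_c(v)=0$ by orthogonality, and $q_c(v)=0$ for the following reasons. In (4), $c^*v=0$. In (5), $c^*v=Q(v)=0$, because $E''=\overline{E'}$. In (6), $v=u\,\trans e_n-e_n\trans u$ for some $u$, so $vc^*v=-(\trans u\,c^*u)\,e_{nn}$, which is zero since $c^*$ is alternating.

Thus $I^a$ lies in the kernel of the restriction $\Pol^a(E)\to\Pol^a(E'')$. By \eqref{eq:quot} the two spaces have the same codimension, so they are equal. Every $\ell$ satisfying \eqref{eq:kill} therefore factors through the restriction to $E''$.

(2) Since $W_\lambda^a$ is irreducible, a non-zero $K'$-map on $\Pol^a(E)$ that factors through the restriction to $E''$ has the same kernel as that restriction. So an equivariant normal derivative of order $a$ exists exactly when all elements of $I^a$ vanish on $E''$. Choose $c$ and $v$ as follows:
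\[
\begin{array}{c|ccc}
&c&v&q_c(v)\\\hline
(1)&e_1&(e_1,-e_1)&(e_1,e_1)\\
(2)&e_{11}&e_{1n}+e_{n1}&e_{nn}\\
(3)&e_1&e_n&-e_1
\end{array}
\]
In each case there are linear forms $\xi,\eta$ with $\xi(v)=1$, $\eta(v)=0$ and $\eta(q_c(v))=1$. If $a\ge2$, then $L_c(\xi^{a-2}\eta)\in I^a$ takes the value $1$ at $v$. If $a=1$, then $I^1$ consists of the forms $\sigma_c$. These vanish on $E''$ in (2) and (3), while $\sigma_c(v,-v)=(\lambda'-\lambda'')c^*v$ in (1).
\end{proof}

\section{The restriction $SO(n,2)\downarrow SO(n-1,2)$}\label{sec:SO}

In this section and the next two, $N,r,s$ are taken from the relevant row of \eqref{eq:par}. Write $z=(u,y)\in\C^{n-1}\times\C$. The module $W_\lambda^a$ is one-dimensional, and $\cW_\lambda^a=\cL_{\lambda+a}$. The $K'$-maps are the $SO(n-1)$-invariant linear forms $\ell$ on $\Pol^a(E)$. Put
\[
\varphi_k=(-Q(u))^k\,y^{a-2k}\qquad(0\le k\le N).
\]

\begin{prop}\label{prop:SO}
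The values $m_k=\ell(\varphi_k)$ identify the symmetry breaking operators into $\cO(Y,\cL_{\lambda+a})$ with the solutions of \eqref{eq:rec}.
\end{prop}

\begin{proof}
Since $n\ge3$, the group $SO(n-1)$ is transitive on the unit sphere. Averaging over $SO(n-1)$ and averaging over $O(n-1)$ therefore give the same projection of $\Pol^a(E)$ onto the span of the $\varphi_k$. Hence $\ell$ is $O(n-1)$-invariant, and it is determined by the $m_k$, which are arbitrary.

Condition \eqref{eq:kill} says that $\ell$ annihilates
\begin{equation}\label{eq:div}
\sum_{j<n}L_{e_j}F_j=2(\lambda+a-1)\sum_{j<n}u_jF_j-(Q(u)+y^2)\sum_{j<n}\frac{\partial F_j}{\partial u_j}
\end{equation}
for every vector field $F=(F_j)_{j<n}$ with entries in $\Pol^{a-1}(E)$. This expression is $O(n-1)$-equivariant in $F$, so by averaging it suffices to test invariant fields. Such a field is determined by its values $F(xe_1,y)$, which are multiples of $e_1$ and odd in $x$. The invariant fields are therefore spanned by $F=(-Q(u))^ky^{a-2k-2}\,u$ with $0\le k<N$. The divergence of this $F$ is $(n-1+2k)(-Q(u))^ky^{a-2k-2}$, so \eqref{eq:div} equals
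\[
2(k-r)\varphi_{k+1}-2(k-s)\varphi_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} in geometry \textup{(3)}]
Since $s<0$, Lemma \ref{lem:rec} shows that the solutions form the line spanned by $(M_k)$. The operator $D_a$ is $O(n-1)$-invariant. For the Laplacian in $u$ we have $\Delta Q^k=4k(k-1-s)Q^{k-1}$, whence $\Delta^kQ^k=4^kk!\,(-s)_k$. Now \eqref{eq:C} gives $(D_a\varphi_k)(0)=(-1)^N2^aM_k$.
\end{proof}

\section{The restriction $Sp(n,\R)\downarrow Sp(n-1,\R)\times Sp(1,\R)$}\label{sec:Sp}

Here $H$ consists of the maps $z\mapsto h\,z\,\trans h$ with $h\in GL(n-1,\C)\times GL(1,\C)$. Let $m$ be the linear form of Lemma \ref{lem:slice}, and put
\[
\varphi_k=(xw)^k\,y^{a-2k}\qquad(0\le k\le N).
\]

\begin{prop}\label{prop:Sp}
The values $m_k=m(\varphi_k)$ identify the symmetry breaking operators into $\cO(Y,\cW_\lambda^a)$ with the solutions of \eqref{eq:rec}.
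\end{prop}

\begin{proof}
The group $H$ is generated by $GL(n-1,\C)$ and the elements $\diag(t^{-1},\dots,t^{-1},t)$. The latter fix $E''$ pointwise and send $\iota_v(x,y,w)$ to $\iota_v(t^{-2}x,y,t^2w)$. Hence \eqref{eq:slice} satisfies \eqref{eq:H} exactly when $m$ vanishes on all monomials other than the $\varphi_k$. In that case $\ell_v(f)$ is homogeneous of degree $a$ in $v$. So the $K'$-maps correspond to arbitrary sequences $(m_k)$.

Write $\iota_v(x,y,w)=BZ\,\trans B$, where $B=\left(\begin{smallmatrix}v&0\\0&1\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}x&y\\y&w\end{smallmatrix}\right)$. For $c\in E'$ the matrix $C=\trans B\,c^*B$ is diagonal, say $C=\diag(c_1,c_2)$, and every diagonal matrix occurs. Since
\[
\sigma_c(BZ\,\trans B)=\lambda\tr(CZ),\qquad q_c(BZ\,\trans B)=B\,(ZCZ)\,\trans B,
\]
the chain rule gives $(L_cf)\circ\iota_v=(c_1L_1+c_2L_2)(f\circ\iota_v)$. Here
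\[
L_1=x(\lambda+x\partial_x+y\partial_y)+y^2\partial_w,
\]
and $L_2$ is obtained by exchanging $x$ and $w$. The form $m$ is invariant under this exchange, so \eqref{eq:kill} is equivalent to $m\circ L_1=0$.

The operator $L_1$ raises $\deg_x-\deg_w$ by one. Thus only the monomials $x^kw^{k+1}y^{a-2k-2}$ with $0\le k<N$ need to be tested, and
\[
L_1(x^kw^{k+1}y^{a-2k-2})=(\lambda+a-2-k)\varphi_{k+1}+(k+1)\varphi_k .
\]
The right-hand side is $-(k-r)\varphi_{k+1}+(k-s)\varphi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} in geometry \textup{(2)}]
Again $s<0$, so the solutions form the line spanned by $M_k=k!\,(k-r)_{N-k}$. By the chain rule, $f\mapsto(D_af)(0)$ has the form \eqref{eq:slice} with $m=\widetilde C_a^{\lambda-1}(4\partial_x\partial_w,\partial_y)$. By \eqref{eq:C}, this form takes the value $(-1)^N2^aM_k$ on $\varphi_k$ and vanishes on the other monomials.
\end{proof}

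\section{Tensor products for $U(n,1)$}\label{sec:U}

Here $H=GL(n,\C)$ acts diagonally on $\C^n\oplus\C^n$. Let $m$ be as in Lemma \ref{lem:slice}, and put $\varphi_k=x^ky^{a-k}$ for $0\le k\le a$.

\begin{prop}\label{prop:U}
The values $m_k=m(\varphi_k)$ identify the symmetry breaking operators into $\cO(Y,\cW_\lambda^a)$ with the solutions of \eqref{eq:rec}.
\end{prop}

\begin{proof}
Every $m$ defines a $K'$-map by \eqref{eq:slice}. Table \ref{tab:L} gives
\[
(L_cf)\circ\iota_v=(c^*v)\,L(f\circ\iota_v),\qquad L=x(\lambda'+x\partial_x)+y(\lambda''+y\partial_y).
\]
So \eqref{eq:kill} is equivalent to $m\circ L=0$, and
\[
L(x^ky^{a-1-k})=(k-r)\varphi_{k+1}-(k-s)\varphi_k\qquad(0\le k<a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} in geometry \textup{(1)}]
The operator $D_a$ corresponds to the form $m=P_a^{\lambda'-1,\,1-\lambda'-\lambda''-2a}(\partial_x,\partial_y)$, and $m(\varphi_k)=M_k$ by \eqref{eq:P}. The exceptional condition of Lemma \ref{lem:rec} says that $\lambda',\lambda''$ are integers with $0\le\lambda''+a-1\le-\lambda'<a$. This is \eqref{eq:sing}, so the lemma gives all the assertions.
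\end{proof}

\section{Multiplicity two at singular parameters}\label{sec:two}

The arguments of Sections \ref{sec:setting} and \ref{sec:U} apply without change to $SU(1,1)\simeq SL(2,\R)$. For this group $\cW_\lambda^a=\cL_{\lambda'+\lambda''+2a}$ and $D_a=(-1)^a\RC^a_{\lambda',\lambda''}$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $a=\frac12(\lambda'''-\lambda'-\lambda'')$. By comparison of weights, the spaces in (i) and (ii) are zero unless $a\in\N$. If $a\in\N$, the first is the solution space of \eqref{eq:rec}, by Proposition \ref{prop:U}.

So is the second. Indeed, $M(-\lambda)$ has a basis $w_k=e_-^kw_0/k!$ with $e_+w_{k+1}=-(\lambda+k)w_k$, where $e_\pm$ are the standard root vectors. A homomorphism in (ii) is given by a vector $\sum_km_k\,w_k\otimes w_{a-k}$ annihilated by $e_+$. This means that $(\lambda'+k)m_{k+1}+(\lambda''+a-1-k)m_k=0$ for $0\le k<a$.

Thus (i) and (ii) both say that $a\in\N$ and \eqref{eq:sing} holds. The congruence in (iii) says that $a\in\Z$. The two inequalities in (iii) are those of \eqref{eq:sing}, and they force $\lambda',\lambda''\le0$ and $\lambda'''\ge2$, hence $a\ge1$.
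\end{proof}

The three factorized operators of \cite[Theorem 9.2]{KP2} can now be compared directly. Assume \eqref{eq:sing}, that is, assume that
\[
b_1=a-1+\lambda',\qquad b_2=a-1+\lambda'',\qquad b_3=1-a-\lambda'-\lambda''
\]
all belong to $\N$.

\begin{prop}
Any two of the operators
\[
T_1=\RC^{b_1}_{2-\lambda',\lambda''}\circ\partial_1^{1-\lambda'},\quad
T_2=\RC^{b_2}_{\lambda',2-\lambda''}\circ\partial_2^{1-\lambda''},\quad
T_3=\partial^{\lambda'''-1}\circ\RC^{b_3}_{\lambda',\lambda''}
\]
form a basis of the space in Theorem \ref{thm:C} \textup{(i)}, and $T_3=(-1)^{\lambda''}T_1+T_2$.
\end{prop}

\begin{proof}
For $\mu\in-\N$ we have $x(\mu+x\partial_x)x^{-\mu}=0$. The proof of Proposition \ref{prop:origin}, applied with $G'=G=SU(1,1)$, then shows that $\partial^{1-\mu}$ intertwines $\cO(\cL_\mu)$ with $\cO(\cL_{2-\mu})$; this is Bol's lemma. So the $T_j$ lie in the two-dimensional space in question.

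Since $b_1+b_3=-\lambda''$ and $b_2+b_3=-\lambda'$, the numbers $A=\binom{-\lambda''}{b_3}$ and $B=\binom{-\lambda'}{b_3}$ are non-zero. By \eqref{eq:RC}, the coefficients of $(\partial_1^a,\partial_2^a)$ in $T_1,T_2,T_3$ are
\[
((-1)^{b_1}A,\,0),\qquad(0,\,B),\qquad((-1)^{b_3}A,\,B).
\]
Hence $T_1,T_2$ form a basis, and these coefficients determine the expansion of $T_3$.
\end{proof}

The signs differ from those in the arXiv text of \cite{KP2}. For $\lambda'=\lambda''=0$ and $a=1$, the relation above is the Leibniz rule.

\section{Appendix: the two-term recurrence}

\begin{lem}\label{lem:rec}
Let $N\in\N$ and $r,s\in\C$. If $r,s$ are integers with $0\le s\le r<N$, then the solution space of \eqref{eq:rec} has dimension two, and the sequence \eqref{eq:M} is zero. Otherwise that sequence is non-zero and spans the solution space.
\end{lem}

\begin{proof}
The sequence $(M_k)$ is a solution, since both sides of \eqref{eq:rec} are then equal to $(-s)_{k+1}(k-r)_{N-k}$.

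If $r\notin\{0,\dots,N-1\}$, a solution is determined by $m_0$, and $M_0=(-r)_N\ne0$.

Suppose $r\in\{0,\dots,N-1\}$. The equations with $k\ne r$ leave $m_0$ and $m_{r+1}$ free and determine the other terms. The remaining equation $(r-s)m_r=0$ is equivalent to $(-s)_{r+1}\,m_0=0$. If $s\notin\{0,\dots,r\}$, it forces $m_0=0$. The solutions then form a line, and $M_{r+1}=(-s)_{r+1}(N-r-1)!\ne0$. If $s\in\{0,\dots,r\}$, it imposes no condition and the solutions form a plane. In this case $(k-r)_{N-k}=0$ for $k\le r$ and $(-s)_k=0$ for $k>r$, so every $M_k$ vanishes.
\end{proof}

\end{document}
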